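\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dfree}{d_{\mathrm{free}}}
\newcommand{\qed}{\hfill$\square$}

\begin{document}
\title{The Free Distance of Time-Invariant Convolutional Codes: Costello's Bound via Dual Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Costello conjectured in 1969 that time-invariant binary convolutional codes meet his asymptotic bound on the free distance of time-varying codes. The conjecture is proved here for all codes with $b$ inputs and $c$ outputs, $1\le b<c$, apart from $(b,c)=(1,2)$ and $(1,3)$, which remain open. In particular, the bound is met at every rational rate with a fixed branch length. The code is chosen by choosing its dual at random. The probability that it contains a given sequence is determined by the controller granules of the code of all checks on that sequence. Dually, short granules make the sequence observable from few symbols, so few light sequences have them. Sequences with a common polynomial factor are counted through an autonomous dual code.
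\end{abstract}

\section{Introduction}

A binary \emph{time-invariant convolutional code} of rate $R=b/c$ is generated by the shifts of the rows of a $b\times c$ polynomial matrix of rank $b$. The largest degree in the matrix is the memory of the encoder. The least Hamming weight of a nonzero code sequence is the free distance $\dfree$.

If the encoder may change with time, then Costello \cite{C69,C74} showed that memory $m$ suffices for
\begin{equation}\label{cost}
\dfree\ \ge\ (1-o(1))\,\frac{bm}{-\log(2^{1-R}-1)},\qquad m\to\infty .
\end{equation}
(Logarithms are to the base 2.) He conjectured that time-invariant codes also meet this bound. The difficulty is that a random time-invariant code is specified by only $O(m)$ bits. Its parity checks are shifts of one another, and so they need not test a sequence independently.

The classical bound for time-invariant codes, due to Neumann \cite{N68}, is weaker than (\ref{cost}); see \cite[Ch.~3]{JZ}. Time-invariant codes do approach time-varying ones when the branch length is allowed to grow; see Zigangirov \cite{Z86}, and Shulman and Feder \cite{SF00} for error exponents. For fixed $b$ and $c$, the conjecture was proved for $(b,c)=(2,4)$ by Chepyzhov, Smeets and Zigangirov \cite{CSZ92}, and for $b=2$, $c\ge4$ by Zigangirov and Chepyzhov \cite{ZC91}. We know of no other fixed pair for which it has been proved.

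In this paper we prove it for all pairs but two.

\begin{theorem}[Time-invariant Costello bound]\label{main}
Let $1\le b<c$, with $(b,c)\ne(1,2),(1,3)$, and let $\delta>0$. For every sufficiently large $m$ there is a binary time-invariant rate-$b/c$ convolutional code that has a noncatastrophic encoder of memory at most $m$ and
$$
\dfree\ \ge\ (1-\delta)\,\frac{bm}{-\log(2^{1-R}-1)} .
$$
\end{theorem}

The theorem covers every $b\ge2$, including the high rates $(c-1)/c$ with $c\ge3$, and the single-input codes of rate $1/c$ with $c\ge4$. Rates $1/2$ and $1/3$ are covered in the forms $2/4$ and $2/6$. We do not settle the conjecture for single-input codes of these two rates.

Our approach comes from the duality theory of Forney and Trott \cite{FT04}, in which the controller granules of a code correspond to the observer granules of its dual, and subcodes correspond to projections. Over a field, the statements that we need go back to \cite{F73,F75}. We apply this duality to the code generated by a \emph{single candidate sequence}. A sequence is unusually likely to pass random checks when its dual has unusually short generators. But each short generator determines one symbol of the sequence per unit time, and this makes such sequences scarce. We show that the second effect outweighs the first, even among sequences of low weight.

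Several other ingredients are borrowed. The tilted union bound is Costello's, and treating the two ends of a long codeword separately is the idea behind Neumann's bound. We update a minimal basis as in the algorithms of \cite{M69,BL94}. We count divisors as in the classical proof that shortened cyclic codes meet the Gilbert--Varshamov bound \cite{K69}.

Section II collects facts about dual codes and weight sums. Section III introduces the ensemble. Section IV counts sequences that have short checks, and Section V counts sequences that have a common factor. Section VI proves Theorem \ref{main}, and Section VII says what is left.

\section{Dual codes and windows}

Throughout, $\F$ is the binary field, and $b$ and $c$ are fixed. We write
$$
r=c-b,\quad \rho=1-R=r/c,\quad \theta=2^{\rho}-1,\quad L=-\log\theta ,
$$
and $a_p=\log(1+\theta^p)$ for $p\ge1$. Thus $a_1=\rho$, and $a_p$ decreases with $p$.

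\subsection{Indices of dual codes}

We identify a finite sequence $v=(v_0,v_1,\ldots)$ of $c$-tuples with the vector $\sum_\tau v_\tau D^\tau\in\F[D]^c$. Its $c$ polynomial entries are its \emph{components}, and its degree is the largest degree of a component. For $h,v\in\F[D]^c$, let $h\cdot v\in\F[D]$ be the sum of the products of their components. The \textbf{dual} of $N\subseteq\F[D]^c$ is
$$
N^\perp=\{v\mid h\cdot v=0\text{ for all }h\in N\}.
$$
We use the following standard theorem \cite{F75}, \cite[Ch.~6]{K80}.

\begin{theorem}[Minimal bases]\label{mb}
A submodule $N\subseteq\F[D]^c$ of rank $l$ has a \emph{minimal basis} $h_1,\ldots,h_l$, with degrees $e_1\le\cdots\le e_l$, such that $\deg\sum_i u_ih_i=\max_i(\deg u_i+e_i)$ for all $u_i\in\F[D]$. Moreover: (a) for every $s$,
$$
\dim_\F\{h\in N\mid\deg h\le s\}=\sum_i(s+1-e_i)^+ ;
$$
(b) any $j$ independent vectors in $N$ have total degree at least $e_1+\cdots+e_j$; and (c) $N^\perp$ has rank $c-l$, and the total degree of a minimal basis of $N^\perp$ equals that of $N^{\perp\perp}$.
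\end{theorem}

Here independence is over $\F[D]$. By (a), the $e_i$ depend only on $N$. We call them the \textbf{indices} of $N$, and call their sum its \textbf{degree}. For a convolutional code they are the lengths of the controller granules, and (c) expresses the dual state space theorem of \cite{FT04}. A minimal basis of $N^\perp$ is a noncatastrophic encoder whose memory is the largest index of $N^\perp$.

In particular, let $v=fw$, where $f\ne0$ is a polynomial and the components of $w$ have no common factor. Then $v^\perp=w^\perp$ has rank $c-1$ and degree $\deg w$.

\subsection{Window bounds}

For a set $A$ of binary words and $0<z\le1$, put
$$
W_z(A)=\sum_{a\in A}z^{\wt(a)} .
$$
At most $z^{-d}W_z(A)$ words in $A$ have weight $\le d$. We say that a set $I$ of coordinates \textbf{observes} $A$ if restriction to $I$ is one-to-one on $A$.

\begin{lemma}[Windows]\label{win}
(a) If $I$ observes $A$, then $W_z(A)\le(1+z)^{|I|}$. In particular, $W_z(A)\le(1+z)^k$ for an affine space of dimension $k$.

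(b) If $I$ and $J$ both observe $A$, with $|I|=|J|=k$ and $|I\cap J|=u$, then
$$
\sum_{a\in A}z^{\wt(a_{|I\cup J})}\le(1+z)^u(1+z^2)^{k-u}.
$$
\end{lemma}

\emph{Proof}. For (a), discard the weight outside $I$. For (b), write the summand as the product of $z^{\wt(a_{|I\setminus J})+\wt(a_{|I\cap J})/2}$ and the same expression with $I$ and $J$ exchanged. Apply the Cauchy--Schwarz inequality, and sum each square over all words on $I$ or on $J$. \qed

\begin{lemma}[Squaring]\label{sq}
If $0\le y\le1$, then $\log(1+(2^y-1)^2)\le y^2$. In particular, $a_2\le\rho^2$.
\end{lemma}

\emph{Proof}. Put $y=\frac12\pm u$ with $0\le u\le\frac12$. The claim becomes
$$
G(u):=u^2-\tfrac14-\log\bigl(2\sqrt2\cosh(u\ln2)-2\bigr)\ge0 .
$$
Since $G(\frac12)=0$, it suffices to show that $G'\le0$, which is equivalent to
$$
\sqrt2\,\sinh(u\ln2)/u-2\sqrt2\cosh(u\ln2)+2\ge0 .
$$
The left side vanishes at $u=\frac12$. It is decreasing, because all nonconstant terms of its power series are negative. \qed

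\section{The observer-form ensemble}

Let $H$ be an $r\times c$ matrix whose entries are independent and uniform over the polynomials of degree $\le M$. Let $\CC$ be the dual of its set of rows, and put
$$
\nu=rM,\qquad \mu=\nu/b .
$$
We will prove the following form of Theorem \ref{main}.

\begin{theorem}[Typical codes]\label{ens}
Let $(b,c)\ne(1,2),(1,3)$ and $0<\delta<1$. Except with probability exponentially small in $M$, the code $\CC$ has rank $b$, its indices are at most $(1+\delta)\mu$, and $\dfree>(1-\delta)\nu/L$.
\end{theorem}

Theorem \ref{main} follows on taking $M=\lfloor bm/(r(1+\delta))\rfloor$ and renaming $\delta$.

All lengths and degrees below are $O(M)$. Constants in $O(\cdot)$ depend only on $b$ and $c$, and all $o(M)$ terms are uniform in the lengths and degrees.

\subsection{Types}

A submodule $N\subseteq\F[D]^c$ has \textbf{type} $(\kappa,\sigma)$ if exactly $c-\kappa$ of its indices are $\le M$, and these indices sum to $\sigma$. We write $H\subseteq N$ if every row of $H$ lies in $N$.

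\begin{lemma}[Probability of a type]\label{prob}
If $N$ has type $(\kappa,\sigma)$, then $\Pr(H\subseteq N)\le2^{-\kappa\nu-r\sigma}$.
\end{lemma}

\emph{Proof}. By Theorem \ref{mb}(a), the vectors of degree $\le M$ in $N$ have codimension $\kappa(M+1)+\sigma$ among all vectors of degree $\le M$. The $r$ rows are independent. \qed

\medskip\noindent
\textbf{Example 1}. Suppose that $v$ has degree $k$, that its components have no common factor, and that all indices of $v^\perp$ are $\le M$. Then $v^\perp$ has type $(1,k)$, so $\Pr(v\in\CC)\le2^{-\nu-rk}$. The sum of $\theta^{\wt(v)}$ over all $v$ of degree $\le k$ is $2^{r(k+1)}$. Hence the expected number of such codewords of weight $\le d$ is $O(2^{Ld-\nu})$. This is the calculation that gives (\ref{cost}). It leaves out the sequences whose duals have a large index, and those that have a common factor. \qed

\subsection{Stability}

Fix $\varepsilon$ with $0<\varepsilon<\min(\delta/(2c),1/200)$; it will be taken smaller at the end. Call $H$ \textbf{stable} if the type of every $N$ with $H\subseteq N$ satisfies
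\begin{equation}\label{stab}
\sigma\ge(1-\varepsilon)\kappa\mu .
\end{equation}

\begin{lemma}[Stability]\label{stl}
The probability that $H$ is not stable is at most $2^{-\varepsilon\nu+o(M)}$. If $H$ is stable, then $\CC$ has rank $b$, its indices are at most $(1+\delta)\mu$, and $H\subseteq N$ implies $\kappa\le b$.
\end{lemma}

\emph{Proof}. If $H\subseteq N$, then the rows of $H$ lie in the span of the $c-\kappa$ minimal basis vectors of $N$ of degree $\le M$. This span has the same type as $N$. There are polynomially many lists of degrees, and at most $2^{c(\sigma+c)}$ choices of vectors for each. By Lemma \ref{prob}, a type that violates (\ref{stab}) therefore occurs with probability at most
$$
2^{c\sigma-\kappa\nu-r\sigma+o(M)}=2^{b\sigma-\kappa\nu+o(M)}\le2^{-\varepsilon\nu+o(M)} .
$$

Let $H$ be stable. If its rank were less than $r$, then its row module would have $\kappa\ge b+1$ and $\sigma\le\nu$, contrary to (\ref{stab}). So $H$ has rank $r$. This forces $c-\kappa\ge r$ whenever $H\subseteq N$.

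By Theorem \ref{mb}, $\CC$ has rank $b$ and degree at most $rM=b\mu$. If $v\in\CC$ is nonzero, then $H\subseteq v^\perp$, and $v^\perp$ has $\kappa\ge1$ and $\sigma\le\deg v$. Thus every index of $\CC$ is at least $(1-\varepsilon)\mu$, and so none exceeds $(1+b\varepsilon)\mu$. \qed

\section{Sequences with short checks}

For a sequence $v$ with $v_0\ne0$, define
$$
N_t(v)=\{h\in\F[D]^c\mid h\cdot v\equiv0\bmod D^t\}.
$$
This is the module of checks that $v$ passes up to time $t$. It depends only on $v_0,\ldots,v_{t-1}$. In this section we show that short vectors in $N_t(v)$ are expensive, whatever the weight parameter $z$ may be.

\begin{theorem}[Granule counting]\label{gran}
Let $0\le l\le c$ and $0<z\le1$. Let $A$ be the set of sequences $v$ of length $t=O(M)$, with $v_0\ne0$, for which $N_t(v)$ contains $l$ independent vectors of total degree at most $\sigma$. Then
$$
W_z(A)\le2^{o(M)}(1+z)^{(c-l)t+c\sigma}.
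$$
\end{theorem}

\emph{Proof}. We attach to each $v$ one of $2^{o(M)}$ labels, and show that the label and the past determine many of the current symbols.

\emph{1) Evolution of the indices.} Write $N_\tau=N_\tau(v)$. All $c$ indices of $N_0$ are zero. For $\tau<t$, the module $N_{\tau+1}$ is the kernel in $N_\tau$ of the functional that takes $h$ to the coefficient of $D^\tau$ in $h\cdot v$. This functional is nonzero, because $v_0\ne0$.

Let $p_\tau$ be the least degree of a vector in $N_\tau\setminus N_{\tau+1}$. From $N_\tau$ to $N_{\tau+1}$, the dimension in Theorem \ref{mb}(a) falls by one for $s\ge p_\tau$ and is otherwise unchanged. Hence one index equal to $p_\tau$ is replaced by $p_\tau+1$. If $d_1\le\cdots\le d_c$ are the indices of $N_t$, then it follows that $\sum_jd_j=t$, and that for every $s\ge0$
\begin{equation}\label{lev}
\#\{\tau<t\mid p_\tau\ge s\}=\sum_j(d_j-s)^+ .
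\end{equation}
If $h\in N_\tau\setminus N_{\tau+1}$, then $Dh\in N_{\tau+1}\setminus N_{\tau+2}$. So $p_{\tau+1}\le p_\tau+1$. Since $p_0=0$ and $p_\tau\ge0$, the sequence $(p_\tau)$ has total variation at most $2t$.

\emph{2) Labels.} Put $B=\lceil M^{1/3}\rceil$ and $B'=\lceil M^{2/3}\rceil$. Cut $[0,t)$ into blocks of length $B$, of which the last may be shorter. Let $\pi_\tau$ be the minimum of $p$ over the block that contains $\tau$. The label of $v$ consists of $(d_j)$ and $(\pi_\tau)$. There are at most $(t+1)^{c+\lceil t/B\rceil}=2^{o(M)}$ labels. The numbers
$$
k_\tau=\#\{i\mid d_i<\pi_\tau\}
$$
depend only on the label.

\emph{3) Constraints at time $\tau$.} Fix a label and $v_0,\ldots,v_{\tau-1}$, and choose a minimal basis of $N_\tau$. Indices never decrease, so at least $k_\tau$ of its vectors have degree less than $\pi_\tau$. Since $\pi_\tau\le p_\tau$, each such vector $h$ lies in $N_{\tau+1}$. This prescribes the value of $h_0\cdot v_\tau$, where $h_0\in\F^c$ is the constant term of $h$.

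These constant terms are linearly independent. Otherwise a nontrivial $\F$-linear combination of these basis vectors would have the form $Dh'$. Then $Dh'\in N_{\tau+1}$ would give $h'\in N_\tau$, whereas a basis of $N_\tau$ is linearly independent modulo $DN_\tau$.

Thus $v_\tau$ lies in an affine space of dimension at most $c-k_\tau$ that is determined by the label and the past. Apply Lemma \ref{win}(a) to $v_{t-1},\ldots,v_0$ in turn. The sequences with a given label have weight sum at most $(1+z)^{ct-\sum_\tau k_\tau}$.

\emph{4) The number of constraints.} A time $\tau$ with $p_\tau-\pi_\tau>B'$ lies in a block on which $p$ has variation greater than $B'$. There are therefore at most $2tB/B'=O(M^{2/3})$ such times. At every other time, $p_\tau>d_i+B'$ implies $\pi_\tau>d_i$. By (\ref{lev}), for each $i\le l$,
$$
\#\{\tau\mid\pi_\tau>d_i\}\ge\sum_{j>l}(d_j-d_i)-O(M^{2/3}).
$$
Put $\sigma'=d_1+\cdots+d_l$. Summing over $i\le l$ gives
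\begin{align*}
\sum_\tau k_\tau&\ge l(t-\sigma')-(c-l)\sigma'-O(M^{2/3})\\
&=lt-c\sigma'-O(M^{2/3}).
\end{align*}
Finally, $\sigma'\le\sigma$ by Theorem \ref{mb}(b). \qed

\section{Sequences with a common factor}

Let $V(k,x)$ be the set of sequences $v$ of degree $k+x$, with $v_0\ne0$, whose components have a greatest common divisor $f$ of degree $x$. Thus $f(0)=1$, and $v$ has length
$$
n=k+x+1 .
$$
In view of Example 1, we would like to have $\log W_\theta(V(k,x))\le rk+o(M)$.

A polynomial $f=\sum_if_iD^i$ acts on bi-infinite binary sequences by $(fy)_j=\sum_if_iy_{j+i}$. For $f$ of degree $x$ with $f(0)=1$, define
\begin{align*}
A_f&=\{y\in\F^\Z\mid fy=0\},\\
B_f&=\{g\in\F[D]\mid\deg g<n,\ f\text{ divides }g\}.
\end{align*}
The code $A_f$ is autonomous: it has dimension $x$, and every interval of length $x$ observes it. Its restriction to $[0,n)$ is the dual of the block code $B_f$. This is an instance of projection/subcode duality \cite{FT04}. Dually, the complement in $[0,n)$ of any interval of length $x$ observes $B_f$, since no nonzero multiple of $f$ is supported in such an interval. In particular, the first $k+1$ positions observe $B_f$, and so do the last $k+1$.

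\medskip\noindent
\textbf{Example 2}. For $f=1+D$, $A_f$ is the repetition code and $B_f$ is the even-weight code. Any one symbol observes the former, and any $n-1$ symbols observe the latter. \qed

\subsection{Counting in the primal code}

A nonzero polynomial of degree less than $n$ has $2^{o(n)}$ divisors. Indeed, there are at most $2\sqrt n$ irreducible polynomials of degree $\le\frac12\log n$, and it has at most $2n/\log n$ other irreducible factors, counted with multiplicity. So one nonzero component of $v$ determines $f$ up to $2^{o(M)}$ choices.

Let $V_s(k,x)$ be the set of $v\in V(k,x)$ with exactly $s$ nonzero components.

\begin{theorem}[Primal factor bound]\label{prim}
(a) If $b\ge2$ and $x\le k$, then $\log W_\theta(V(k,x))\le rk+o(M)$.

(b) If $x>k$, then
$$
\log W_\theta(V_s(k,x))\le(2\rho+(s-1)a_2)k+a_s(x-k)+o(M).
$$
\end{theorem}

\emph{Proof}. (a) Sum over the position and value of one nonzero component, then over its divisors $f$, and then over the other components, which lie in $B_f$. The two windows of length $k+1$ overlap in $k+1-x$ positions. By Lemma \ref{win}(b),
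$$
\log W_\theta(B_f)\le\rho(k+1-x)+a_2x .
$$
Using $a_2\le\rho^2$, the logarithm of the total is at most
\begin{multline*}
\rho n+(c-1)\bigl(\rho(k-x)+\rho^2x\bigr)+o(M)\\
=rk+\rho x\bigl(1-(c-1)R\bigr)+o(M).
\end{multline*}
Now $(c-1)R=b-R\ge1$.

(b) The two windows are now disjoint. Call their union the ends, and call the other $x-k-1$ positions the middle. Among the nonzero components of $v$, select one whose middle has the least weight. The total middle weight of $v$ is at least $s$ times that weight.

We may therefore charge $\theta^s$ for each 1 in the middle of the selected component, and ignore the middles of the others. The selected component contributes $(1+\theta)^{2k+2}(1+\theta^s)^{x-k-1}$. Given $f$, each of the other $s-1$ nonzero components contributes at most $(1+\theta^2)^{k+1}$, by Lemma \ref{win}(b). The choices of $f$, of the set of nonzero components and of the selected one contribute $2^{o(M)}$. \qed

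\subsection{Counting in the dual code}

For $b=1$ the proof of (a) fails, and we pass to the dual codes $A_f$.

\begin{theorem}[Dual factor bound]\label{dual}
If $b=1$, $c\ge4$ and $x\le0.56n$, then $\log W_\theta(V(k,x))\le rk+o(M)$.
\end{theorem}

\emph{Proof}. Put $\eta=(1-\theta)/(1+\theta)=2^R-1$. The weight of a bi-infinite sequence will mean its weight on $[0,n)$. The MacWilliams identity \cite{MS77} gives
$$
W_\theta(B_f)=2^{-x}(1+\theta)^nW_\eta(A_f).
$$
Since $(1+\theta)^c=2^r$ and $c=r+1$,
$$
W_\theta(V(k,x))\le\sum_fW_\theta(B_f)^c=2^{r(k+1)-x}\sum_fW_\eta(A_f)^c ,
$$
where $f$ runs over the polynomials of degree $x$ with $f(0)=1$. It suffices to show that
\begin{equation}\label{goal}
\sum_f\ \sum_{y_1,\ldots,y_c\in A_f}\eta^{\wt(y_1)+\cdots+\wt(y_c)}\le2^{x+o(M)} .
\end{equation}

First consider a set $Y$ of bi-infinite sequences that is observed by every interval of length $\omega$. We claim that $\log W_\eta(Y)\le g(\omega)$, where
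$$
g(\omega)=\begin{cases}
R^2\omega,&0\le\omega\le n/2,\\
R(2\omega-n)+R^2(n-\omega),&n/2\le\omega\le n,\\
Rn+\omega-n,&\omega\ge n .
\end{cases}
$$
For $\omega\le n$, apply Lemma \ref{win}(b) to the first and last $\omega$ positions of $[0,n)$, and use $\log(1+\eta^2)\le R^2$ from Lemma \ref{sq}. For $\omega\ge n$, sum over all words on $[0,\omega)$. The function $g$ is increasing and convex, with slopes $R^2\le2R-R^2\le1$.

Now take a term of (\ref{goal}). Let $\phi_j$ be the minimal polynomial that annihilates all of $y_1,\ldots,y_j$, with $\phi_0=1$. Each $\phi_j$ divides the next, and $\phi_c$ divides $f$. Put
$$
x_j=\deg\phi_j,\qquad\Delta_j=x_j-x_{j-1},\qquad X=x_c .
$$
Fix these numbers, for which there are polynomially many choices.

Given $y_1,\ldots,y_{j-1}$, the sequence $y_j$ is annihilated by $\phi_{j-1}u$ for some $u$ of degree $\Delta_j$ with $u(0)=1$. The difference of two such sequences is annihilated by a polynomial $\phi_{j-1}uu'$ of degree $x_j+\Delta_j$. Hence the candidates for $y_j$ are observed by every interval of that length. Given all the $y_j$, there are at most $2^{x-X}$ choices for $f$. The terms with the given degrees therefore have a sum whose logarithm is at most
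$$
x-X+\sum_jg(X+\Delta_j)\le x-X+(c-1)g(X)+g(2X).
$$
The last step uses the convexity of $g$ and $\sum_j\Delta_j=X$.

The function $(c-1)g(X)+g(2X)-X$ is convex and vanishes at $X=0$. Since $cR=1$, its value at $X=0.56n$ is
$$
(-0.32+1.32R-0.44R^2)\,n ,
$$
which is negative for $R\le1/4$. So it is nonpositive for $0\le X\le x$, and (\ref{goal}) follows. \qed

\section{Free distance}

We now prove Theorem \ref{ens}. Put $d=(1-\delta)\nu/L$, and call a nonzero codeword \emph{light} if its weight is at most $d$. After a shift, we may assume that $v_0\ne0$. Set
$$
t=\lceil\mu/\rho\rceil\ \text{ if }b\ge2,\qquad t=\lceil9\mu/8\rceil\ \text{ if }b=1 .
$$
A sequence is \emph{long} if its length is at least $2t$, and \emph{short} otherwise.

By Lemma \ref{stl}, we need only consider modules whose types satisfy (\ref{stab}) and $\kappa\le b$. We divide the possible light codewords into polynomially many classes. With one exception, which is treated directly, we bound the logarithm of the probability of each class by
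\begin{equation}\label{aim}
-\delta\nu+O(\varepsilon M)+o(M).
\end{equation}
Taking $\varepsilon$ small enough then completes the proof.

\subsection{A common estimate}

Put $\gamma_p=r-ca_p$. Consider the sequences $v$ of length $\ell$ and weight at most $w$ for which a specified module $N\subseteq N_\ell(v)$ has type $(\kappa,\sigma)$. Below, $N$ will be either $N_\ell(v)$ or $v^\perp$. Apply Theorem \ref{gran} with $z=\theta^p$ and $l=c-\kappa$, and then Lemma \ref{prob}. The logarithm of the probability that $H\subseteq N$ for one of these sequences is at most
\begin{equation}\label{com}
pLw+\kappa(a_p\ell-\nu)-\gamma_p\sigma+o(M).
\end{equation}

For $b\ge2$ we take $p=2$. Lemma \ref{sq} gives
\begin{equation}\label{g2}
a_2\le\rho^2,\qquad\gamma_2\ge r-c\rho^2=b\rho .
\end{equation}

For $b=1$ we take $p=3$, and we need the following.

\begin{lemma}[Low-rate constants]\label{low}
If $b=1$ and $c\ge4$, then $\gamma_3\ge\frac43$ and $\gamma_3\ge\frac12+\frac98a_3$.
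\end{lemma}

\emph{Proof}. Factoring $1+\theta^3$ gives
$$
\gamma_3=-c\log(1-\theta(1-\theta))\ge c\,\theta(1-\theta)/\ln2 .
$$
With $u=(\ln2)/c$ we have $1-\theta=2(1-e^{-u})$, which lies between $2u(1-u/2)$ and $2u$. Thus
$$
\gamma_3\ge2(1-u/2)(1-2u)\ge2-\frac7{2c}.
$$
This exceeds $4/3$ for $c\ge6$. Direct evaluation gives $\gamma_3>1.41$ for $c=4$ and $\gamma_3>1.53$ for $c=5$. Finally, $a_3=1-(1+\gamma_3)/c\le1-7/(3c)$, so
$$
\frac12+\frac98a_3\le\frac{13}8-\frac{21}{8c}\le2-\frac7{2c}\le\gamma_3 .
$$
\qed

\subsection{Long codewords}

In a long light codeword, either the first $t$ or the last $t$ time units have weight at most $d/2$. The time reverse $D^MH(D^{-1})$ has the same distribution as $H$. At the cost of a factor of two, it therefore suffices to consider the first $t$.

Use (\ref{com}) with $\ell=t$, $w=d/2$ and $N=N_t(v)$. If $\kappa=0$, then $\sigma=t$, since the indices of $N_t(v)$ sum to $t$. In the following estimates we omit terms $O(\varepsilon M)+o(M)$.

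Let $b\ge2$. By (\ref{g2}), the exponent for $\kappa=0$ is at most
$$
(1-\delta)\nu-b\rho\cdot\mu/\rho=-\delta\nu .
$$
For $\kappa\ge1$, (\ref{stab}) and (\ref{g2}) bound it by
$$
(1-\delta)\nu+\kappa(\rho\mu-\nu-\rho\nu)\le-\delta\nu .
$$

Let $b=1$, so that $\mu=\nu$ and $\kappa\le1$. The exponents for $\kappa=0$ and $\kappa=1$ are at most
$$
\bigl(\tfrac32(1-\delta)-\tfrac98\gamma_3\bigr)\nu\quad\text{and}\quad
\bigl(\tfrac32(1-\delta)+\tfrac98a_3-1-\gamma_3\bigr)\nu .
$$
Both are at most $-\delta\nu$, by Lemma \ref{low}. This proves (\ref{aim}) for long codewords.

\subsection{Short codewords with a large index}

Let $v$ have length $n<2t$, and let $v^\perp$ have type $(\kappa,\sigma)$. Then $\kappa\ge1$, since $v^\perp$ has rank $c-1$.

Suppose that $\kappa\ge2$, which requires $b\ge2$. Use (\ref{com}) with $p=2$, $\ell=n$, $w=d$ and $N=v^\perp$. Since $a_2n\le2\rho\mu+2\le\rho\nu+2$, the exponent is at most
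$$
2(1-\delta)\nu+\kappa(\rho\nu-\nu-\rho\nu)\le-2\delta\nu ,
$$
up to the same omitted terms. This proves (\ref{aim}) for $\kappa\ge2$.

\subsection{The remaining short codewords}

Now let $\kappa=1$ and $v\in V(k,x)$. All indices of $v^\perp$ are at most $M$, so $\sigma=k$, and $k\ge(1-\varepsilon)\mu$ by (\ref{stab}). By Lemma \ref{prob}, each such $v$ lies in $\CC$ with probability at most $2^{-\nu-rk}$. Since $\theta^{-d}=2^{(1-\delta)\nu}$, the bound (\ref{aim}) holds for any class $V\subseteq V(k,x)$ such that
\begin{equation}\label{need}
\log W_\theta(V)\le rk+O(\varepsilon M)+o(M).
\end{equation}

Let $b=1$. Then $n\le9\mu/4+2$, so
$$
x/n\le1-\tfrac49(1-\varepsilon)+o(1)<0.56
$$
for large $M$. Theorem \ref{dual} gives (\ref{need}).

Let $b\ge2$. If $x\le k$, then Theorem \ref{prim}(a) gives (\ref{need}). Suppose that $x>k$ and $v\in V_s(k,x)$. We have $s\ge2$, because $k>0$. Also
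$$
x-k\le2t-2k\le(2/\rho-2)k+O(\varepsilon M)+O(1).
$$
By Theorem \ref{prim}(b), (\ref{need}) holds if
\begin{equation}\label{Es}
E(s):=2\rho+(s-1)a_2+(2/\rho-2)a_s\le r .
\end{equation}
Using $s\le c$ and $a_s\le a_2\le\rho^2$, we obtain $E(s)\le\rho(4+r-3\rho)$. Since $r=\rho c$, (\ref{Es}) holds whenever
$$
b+3\rho\ge4 .
$$
This covers $b\ge4$; $b=3$ with $c\ge5$; and $b=2$ with $c\ge6$.

Four pairs remain. For these we evaluate $E(2)$ directly, and for $s\ge3$ we use
$$
E(s)\le E^*:=2\rho+(c-1)a_2+(2/\rho-2)a_3 .
$$
The last four columns of the following table are upper bounds.
$$
\begin{array}{c|c|cc|cc}
(b,c)&r&a_2&a_3&E(2)&E^*\\\hline
(3,4)&1&0.051&0.010&0.86&0.72\\
(2,5)&3&0.341&0.186&2.00&2.82\\
(2,4)&2&0.229&0.100&1.69&1.89\\
(2,3)&1&0.095&0.026&1.15&0.97
\end{array}
$$
Thus (\ref{Es}) holds in every case except $(b,c)=(2,3)$ with $s=2$.

In that case $r=1$, $\nu=M$ and $k+x\le3M+1$. Write $v=fv'$ with $\deg v'=k$, so that $v'\in\CC$ whenever $v\in\CC$. There are at most $3\cdot2^{2k+2}$ vectors $v'$ with two nonzero components, and each lies in $\CC$ with probability at most $2^{-M-k}$. All values $k\le3M/4$ together therefore have probability $O(2^{-M/4})$, regardless of weight. If $k>3M/4$, then $x-k\le2k+1$, and Theorem \ref{prim}(b) gives
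$$
\log W_\theta(V_2(k,x))\le(\tfrac23+3a_2)k+o(M)\le0.96k+o(M).
$$
This is (\ref{need}).

All light codewords have now been accounted for. Together with Lemma \ref{stl}, this proves Theorem \ref{ens}, and hence Theorem \ref{main}. \qed

\section{Conclusion}

We have shown that time invariance costs nothing in Costello's bound for all but two pairs $(b,c)$. All but an exponentially small fraction of polynomial parity-check matrices define codes that meet the bound to within any fixed relative margin. The proof rests on two uses of duality. The granules of the dual of a sequence measure both the chance that it is a codeword and the number of symbols needed to observe it. When the sequence has a common factor, an autonomous dual code supplies the windows from which it can be counted.

For $(b,c)=(1,2)$ and $(1,3)$ the argument is incomplete. The last inequality in the proof of Theorem \ref{dual} fails, and so does Lemma \ref{low}. As a result, there is a range of lengths that is too long for our bound on common factors and too short for our bound on the ends of a codeword. Closing this gap appears to call for sharper bounds on the second and third moments of the weight enumerators of the shortened cyclic codes $B_f$.

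\end{document}
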